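\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cat}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\CP}{\mathcal O}
\newcommand{\Core}{\mathcal L}
\newcommand{\Mult}{\mathcal M}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Corr}{\mathfrak{Corr}}
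\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\braket}[2]{\langle#1,#2\rangle}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title{Colimits of non-proper diagrams of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the diagrams in the correspondence bicategory that have a colimit, without assuming properness. For separable diagrams, the colimit exists if and only if an explicit ideal in a generalised Cuntz--Pimsner algebra acts nondegenerately in all cones. Over countable Ore categories, the criterion involves only ideals in the coefficient algebras. In particular, the correspondence $\ell^2(\N)$ over $\C$ has no colimit. We also determine the categories over which every diagram has a colimit.
\end{abstract}
\maketitle

\section{Introduction}

A Hilbert module with isometries $S_1,\dots,S_n$ satisfying $S_i^*S_j=\delta_{ij}$ and $\sum S_iS_i^*=1$ is a representation of the Cuntz algebra $\CP_n$. For $n=\infty$, the last condition still makes sense as strong convergence, but it is no longer a relation in a $\Cst$-algebra. Is there nevertheless a $\Cst$-algebra with exactly these Hilbert module representations? Geometry suggests that there is none: the range projections of the words in the $S_i$ describe the space $\N^\N$, which is not locally compact.

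This is a question about colimits in the bicategory $\Corr$ of $\Cst$-correspondences. Albandik and Meyer \cite{AM} prove that a diagram in $\Corr$ has a colimit if all its correspondences are proper, and that the colimit is a Cuntz--Pimsner algebra. They expect that the diagram generated by the non-proper correspondence $\ell^2(\N)\colon\C\to\C$ has no colimit. Its cones are the infinite families of isometries above. Meyer and Sehnem \cite{MS} repeat this expectation and avoid the problem by changing the universal property. Antoun and Voigt \cite{AV} construct bicolimits among countably additive $\Cst$-categories, where the result need not come from a $\Cst$-algebra. We know no earlier work that decides which non-proper diagrams have a colimit in $\Corr$ itself.

Here we replace properness by a necessary and sufficient condition. To any diagram $F$ we attach a $\Cst$-algebra $B_F$ that acts in all cones over $F$. Theorem~\ref{the:general} says that $F$ has a colimit if and only if $B_F$ acts nondegenerately in these cones, and that $B_F$ is then a colimit. This needs no hypothesis, but $B_F$ is hard to compute. Our main result, Theorem~\ref{the:main}, makes the criterion concrete for separable diagrams of any countable shape. There we may replace $B_F$ by an explicit ideal $I_F$ in the $\Cst$-algebra $\CP$ generated by the cones. For a proper diagram, $I_F=\CP$ is the algebra of Albandik and Meyer.

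What does the criterion say about product systems? For a diagram over a countable Ore category, separable or not, it may be read off the ideals in the coefficient algebras (Theorem~\ref{the:Ore}). After dividing out an ideal that all cones annihilate, there is a largest proper subdiagram. The colimit exists if and only if the saturation of this subdiagram is everything, and then it is the Cuntz--Pimsner algebra of the subdiagram. If the coefficient algebra is simple and the fibres are non-zero, then properness is necessary. This confirms the expectation about $\ell^2(\N)$.

We may also ask for which shapes the properness assumption in \cite{AM} can simply be deleted. Theorem~\ref{the:shapes} answers this for all small categories: each object must emit an arrow that factors through every arrow it emits. Thus coequalisers, pushouts and inductive limits may all fail to exist in $\Corr$. Finally, two examples built from the Bohr compactification of $\R$ show that Theorems \ref{the:main} and~\ref{the:Ore} become false without their countability assumptions.

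Several of our tools have earlier sources. Algebras with a prescribed class of representations are studied as host algebras by Grundling \cite{Grundling}, who gives an abstract existence criterion for Hilbert space representations, and as $\Cst$-hulls by Meyer \cite{Meyer}, whose use of Hilbert modules we follow. Detecting multipliers by continuity on the state space goes back to Akemann and Pedersen \cite{AP}. Hirshberg \cite{Hirshberg} and Skeide \cite{Skeide} construct nondegenerate representations of a single faithful correspondence; we need a variant for Ore categories. The Ore conditions and the filtered colimits they provide are used for proper product systems in \cite{AMOre}. Existence questions for groupoid models are treated in \cite{KM} and in the recent preprint \cite{LC}, whose text was not available to us.

\section{Cones and hulls}
\label{sec:cones}

We keep the conventions of \cite{AM}. A diagram $F\colon\Cat\to\Corr$ over a small category $\Cat$ has $\Cst$-algebras $A_x$ for objects $x$ and correspondences $\E_g\colon A_x\to A_y$ for arrows $g\colon x\to y$, with $\E_{1_x}=A_x$. It also has unital, associative isomorphisms $\E_h\otimes\E_g\cong\E_{gh}$, which we write as $\eta\otimes\xi\mapsto\eta\xi$. Left actions are nondegenerate. Let $A\defeq\bigoplus A_x$ and let $p_x\in\Mult(A)$ be the projection onto $A_x$. Square brackets denote closed linear spans, and ideals are closed.

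\begin{definition}
A \emph{representation} of $F$ on a Hilbert $D$-module $\gamma$ is a family of linear maps $S_g\colon\E_g\to\Bound(\gamma)$ such that the $S_{1_x}$ combine to a nondegenerate $^*$-homomorphism $A\to\Bound(\gamma)$ and
\[
S_h(\eta)S_g(\xi)=S_{gh}(\eta\xi),\qquad
S_g(\xi_1)^*S_g(\xi_2)=S_{1_y}(\braket{\xi_1}{\xi_2})
\]
whenever this makes sense. It is a \emph{cone} if $[S_g(\E_g)\gamma]=p_x\gamma$ for all $g\colon x\to y$.
\end{definition}

By \cite[Section~6]{AM}, cones on Hilbert $D$-modules and their unitary intertwiners form a groupoid that is naturally equivalent to the groupoid of transformations from $F$ to the constant diagram $D$. So $B$ is a colimit of $F$ if this groupoid is equivalent to $\Corr(B,D)$, naturally in $D$. If $\Cat$ is a $2$-category, we add the relations $S_h(v_a\xi)=S_g(\xi)$ for the isomorphisms $v_a$ attached to $2$-arrows $a\colon g\Rightarrow h$, as in \cite{AM}. Sections \ref{sec:cones}--\ref{sec:separable} then hold without change.

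A representation gives $^*$-homomorphisms $\vartheta_g$ on $\Comp(\E_g)$ with $\vartheta_g(\lvert\xi\rangle\langle\eta\rvert)=S_g(\xi)S_g(\eta)^*$. Let $(u_i)$ be an increasing approximate unit in $\Comp(\E_g)$. A vector $\zeta$ lies in $[S_g(\E_g)\gamma]$ if and only if $\vartheta_g(u_i)\zeta\to\zeta$. Thus the cone condition says that $\vartheta_g(u_i)\to p_x$ strongly. The next lemma is an elementary case of the local--global principle, compare \cite{KL,Meyer}.

\begin{lemma}
\label{lem:local}
Let $\gamma$ be a Hilbert $D$-module and $H$ the universal representation of $D$. A representation of $F$ on $\gamma$ is a cone if and only if the induced one on $\gamma\otimes_DH$ is. The same holds for nondegeneracy of a representation of a $\Cst$-algebra. If $D=\Cont(\Omega)$, we may use the fibres of $\gamma$ instead of $\gamma\otimes_DH$.
\end{lemma}

\begin{proof}
Both properties say that an increasing net of positive operators $v_i$ converges strongly to a projection $p\ge v_i$. We have $\norm{(p-v_i)\zeta}^2\le\norm{\braket{\zeta}{(p-v_i)\zeta}}$. The inner products on the right form a decreasing net of continuous functions on the compact quasi-state space of $D$, or on $\Omega$. By Dini's Theorem, they tend to $0$ in norm if they do so pointwise.
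\end{proof}

Take the universal $^*$-algebra for the algebraic relations of a representation. Let $\CP$ be its Hausdorff completion in the supremum of the $\Cst$-seminorms that come from cones on Hilbert spaces. This supremum is finite because $\norm{S_g(\xi)}\le\norm{\xi}$. The map $A\to\CP$ is nondegenerate. By Lemma~\ref{lem:local}, each cone comes from a unique nondegenerate representation of $\CP$, which we also call a cone.

Hilbert space cones are closed under direct sums and subrepresentations. Hence there is a central projection $q\in\CP^{**}$ such that they are exactly the restrictions of the unital normal representations of
\[
W\defeq q\CP^{**}.
\]
The algebra $\CP$ embeds into $W$. Let $\Sigma$ be the set of states of $\CP$ whose GNS representation is a cone, with the topology of pointwise convergence \emph{on $\CP$}. We identify the elements of $\Sigma$ with their extensions to normal states of $W$.

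\begin{definition}
A \emph{hull} of $F$ is a $\Cst$-algebra $B$ with a nondegenerate $^*$-homomorphism $j\colon\CP\to\Mult(B)$ with the following property. For every Hilbert module $\gamma$, the map $\varrho\mapsto\bar\varrho\circ j$ is a bijection from the nondegenerate representations of $B$ on $\gamma$ onto the cones on $\gamma$. Here $\bar\varrho$ is the extension to multipliers.
\end{definition}

\begin{proposition}
\label{pro:hull}
A hull is a colimit. If $F$ has a colimit, then it has a hull. For any hull $B$, the map $j$ extends to an isomorphism $W\cong B^{**}$.
\end{proposition}

\begin{proof}
Let $B$ be a hull. Injectivity of $\varrho\mapsto\bar\varrho\circ j$ shows that a unitary intertwines two representations of $B$ if and only if it intertwines the associated cones. So $B$ is a colimit. Since commutants are spanned by unitaries, $\varrho$ and $\bar\varrho\circ j$ have the same commutant on a Hilbert space. For the universal representation of $B$, this says that the normal extension $\CP^{**}\to B^{**}$ of $j$ is surjective. The representations that factor through it are exactly the cones, so its kernel is $(1-q)\CP^{**}$.

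Now let $B'$ be a colimit with universal cone on a Hilbert $B'$-module $\gamma'$. The equivalence $\gamma'\otimes_{B'}{-}$ cannot send a non-zero representation to zero. So $\gamma'$ is full and gives a Morita--Rieffel equivalence between $B'$ and $B\defeq\Comp(\gamma')$. Then $B$ is a colimit whose universal cone is the map $j\colon\CP\to\Bound(\gamma')=\Mult(B)$. The equivalence of groupoids is now $\varrho\mapsto\bar\varrho\circ j$. This map is surjective on each module because the functor is essentially surjective and representations may be transported along unitaries. It is injective because the functor is full.
\end{proof}

\section{Colimits of arbitrary diagrams}
\label{sec:general}

Call a function on $\Sigma$ \emph{$k$-continuous} if it is continuous on each compact subset. We view $m\in W$ as the function $\omega\mapsto\omega(m)$ and define
\[
M\defeq\{m\in W: m,\ m^*m\text{ and }mm^*\text{ are $k$-continuous}\}.
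\]
Let $\pi$ be a cone on a Hilbert $D$-module $\gamma$ and $H$ the universal representation of $D$. Then $\pi\otimes1$ extends to a normal representation $\tilde\pi$ of $W$ on $\gamma\otimes_DH$. We view $\Bound(\gamma)$ as a subalgebra of $\Bound(\gamma\otimes_DH)$.

\begin{lemma}
\label{lem:M}
An element $m\in W$ lies in $M$ if and only if $\tilde\pi(m)\in\Bound(\gamma)$ for all cones $\pi$ on all Hilbert modules $\gamma$. Hence $M$ is a unital $\Cst$-algebra containing $\CP$.
\end{lemma}

\begin{proof}
The elements with the second property form a $\Cst$-algebra. To show that they lie in $M$, it therefore suffices to show that each such $m$ is $k$-continuous. Let $\Omega\subseteq\Sigma$ be compact. Let $\gamma$ be the Hausdorff completion of $\CP\odot\Cont(\Omega)$ for the inner product
\[
\braket{a\otimes f}{a'\otimes f'}(\omega)\defeq\overline{f(\omega)}\,\omega(a^*a')\,f'(\omega).
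\]
Left multiplication is a representation $\pi$ of $\CP$ on $\gamma$, whose fibres are the GNS representations of the states in $\Omega$. So it is a cone by Lemma~\ref{lem:local}. If $(e_i)$ is an increasing approximate unit in $\CP$, then $\omega(e_i)\to1$ uniformly on $\Omega$ by Dini's Theorem. Hence $e_i\otimes1$ converges to some $\zeta\in\gamma$, which is the GNS vector in each fibre. The element $\braket{\zeta}{\tilde\pi(m)\zeta}$ of $\Cont(\Omega)$ has the value $\omega(m)$ at $\omega$.

Conversely, let $m\in W$ be $k$-continuous and let $\pi$ be a cone on $\gamma$. View vectors in $\gamma$ as operators $H\to\gamma\otimes_DH$. For $\zeta\in\gamma$, the operator $\zeta^*\tilde\pi(m)\zeta$ lies in $D^{**}$. Its value at a quasi-state $\psi$ of $D$ is $\omega_\psi(m)$, where $\omega_\psi(a)\defeq\psi(\braket{\zeta}{\pi(a)\zeta})$. Both $\omega_\psi\in\CP^*$ and its norm $\psi(\braket\zeta\zeta)$ depend continuously on $\psi$ in the weak$^*$ topologies. So $\psi\mapsto\omega_\psi/\norm{\omega_\psi}$ maps the compact set $\{\psi:\norm{\omega_\psi}\ge\varepsilon\}$ continuously to $\Sigma$. Thus $\psi\mapsto\omega_\psi(m)$ is continuous on this set, and it is bounded by $\varepsilon\norm m$ outside. Hence it is continuous on the whole quasi-state space. An element of $D^{**}$ with this property lies in $D$ \cite[Theorem 3.10.3]{Pedersen}. Polarisation gives $\zeta^*\tilde\pi(m)\eta\in D$ for all $\zeta,\eta\in\gamma$.

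Now let $m\in M$ and $\eta\in\gamma$, and let $(k_i)$ be an increasing approximate unit in $\Comp(\gamma)$. We have just seen that $k_i\tilde\pi(m)\eta\in\gamma$. Since $m^*m$ is $k$-continuous as well, the operators $\eta^*\tilde\pi(m)^*(1-k_i)\tilde\pi(m)\eta$ lie in $D$. They decrease to $0$ strongly on $H$, hence in norm by Dini's Theorem. So $\tilde\pi(m)\eta=\lim k_i\tilde\pi(m)\eta\in\gamma$. The same applies to $m^*$. Thus $\tilde\pi(m)\in\Bound(\gamma)$.
\end{proof}

The inclusion $M\subseteq W$ extends to a normal surjection $M^{**}\to W$. Write its kernel as $(1-q_M)M^{**}$ with a central projection $q_M$, and put
\[
B_F\defeq\{m\in M:q_Mm=m\}.
\]
This is an ideal in $M$. A Hilbert space representation of $M$ that is nondegenerate on $B_F$ maps $q_M$ to $1$, so it extends to a unital normal representation of $W$.

\begin{theorem}
\label{the:general}
A diagram $F$ in $\Corr$ has a colimit if and only if no non-zero Hilbert space cone annihilates $B_F$. In this case, $B_F$ is a colimit, and the image in $W$ of any hull is $B_F$.
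\end{theorem}

\begin{proof}
Let $B$ be a hull and identify $W=B^{**}$. Each cone comes from a representation of $B$, so $\Mult(B)\subseteq M$ by Lemma~\ref{lem:M}. The same lemma for the cone $j$ on the module $B$ gives $M\subseteq\Mult(B)$. Hence $q_M$ is the support projection of the ideal $B$ in $\Mult(B)^{**}$, and $B_F=B$. This acts nondegenerately in each cone.

Conversely, assume that no non-zero Hilbert space cone annihilates $B_F$. In a Hilbert space cone, the orthogonal complement of the essential subspace of $B_F$ is again a cone, so it vanishes. By Lemmas \ref{lem:local} and~\ref{lem:M}, any cone $\pi$ on a Hilbert module $\gamma$ therefore gives a nondegenerate representation $\tilde\pi|_{B_F}$ on $\gamma$. Its unique extension to $M$ is $\tilde\pi|_M$. In the other direction, a nondegenerate representation $\varrho$ of $B_F$ on $\gamma$ extends to $M$. The induced representation on $\gamma\otimes_DH$ extends further to a unital normal representation of $W$. So the restriction $\pi$ to $\CP$ is a cone by Lemma~\ref{lem:local}, and $\varrho=\tilde\pi|_{B_F}$. For $\gamma=B_F$, this also shows that $\CP\to\Mult(B_F)$ is nondegenerate. Thus $B_F$ is a hull.
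\end{proof}

\section{Separable diagrams}
\label{sec:separable}

We now look for the colimit inside $\CP$. For $g\colon x\to y$, let $R_g$ be the right ideal $[S_g(\E_g)\CP]\subseteq p_x\CP$. Define
\[
I_F\defeq\{b\in\CP:p_x\CP b\subseteq R_g\text{ for all arrows }g\colon x\to y\}.
\]
This is the largest ideal $I$ in $\CP$ with $p_xI\subseteq R_g$ for all $g\colon x\to y$.

\begin{proposition}
\label{pro:sufficient}
If no non-zero Hilbert space cone annihilates $I_F$, then $I_F$ is a hull.
\end{proposition}

\begin{proof}
As in the previous proof, $I_F$ acts nondegenerately in every cone. Conversely, a nondegenerate representation of $I_F$ on $\gamma$ extends uniquely to $\CP$. The extension is a cone because $p_x\gamma=[p_xI_F\gamma]\subseteq[R_g\gamma]\subseteq[S_g(\E_g)\gamma]$.
\end{proof}

If $F$ is proper, then $A_x\subseteq\vartheta_g(\Comp(\E_g))\subseteq R_g$ in $\CP$, so $I_F=\CP$. Cones are then the same as Cuntz--Pimsner covariant representations \cite[Proposition 2.5]{AMOre}. So we recover the colimit in $\Corr$ found in \cite{AM}.

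The converse of Proposition~\ref{pro:sufficient} depends on the topology of $\Sigma$. We call $F$ \emph{separable} if $\Cat$ is countable and all $\E_g$, including the $A_x$, are separable. We shall also use the first Ore condition on $\Cat$:
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item for any arrows $g,h$ with the same domain, there are $k,l$ with $kg=lh$.
\end{enumerate}

\begin{lemma}
\label{lem:kspace}
Assume that $F$ is separable, or that $\Cat$ is countable and satisfies \textup{(O1)}. Then any $k$-continuous function on $\Sigma$ is continuous.
\end{lemma}

\begin{proof}
If $F$ is separable, so is $\CP$, and $\Sigma$ is metrisable. In the second case, we show that $\Sigma$ is a $G_\delta$-subset of the quasi-state space of $\CP$. This suffices because a $G_\delta$-subset of a compact Hausdorff space is a $k$-space \cite[Theorem 3.9.5]{Engelking}.

The state space is a $G_\delta$-subset, and $\omega\mapsto\omega(p_x)$ is continuous on it. For $g\colon x\to y$, the function $\omega(p_x)-\sup_i\omega(\vartheta_g(u_i))$ is nonnegative and upper semicontinuous there. So the common zero set of these countably many functions is a $G_\delta$-subset. It contains $\Sigma$. Let $\omega$ be a state in it, with GNS representation on $H$ and cyclic vector $\zeta$. Then
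\[
p_x\zeta\in H'_x\defeq\bigcap_{g\colon x\to y}[S_g(\E_g)H]
\]
for all $x$. Let $h\colon x\to y$ and $\xi\in\E_h$. The operator $S_h(\xi)^*$ maps $[S_{kh}(\E_{kh})H]$ into $[S_k(\E_k)H]$, so it maps $H'_x$ into $H'_y$. The operator $S_h(\xi)$ maps $H'_y$ into $[S_{lh}(\E_{lh})H]$ for all $l$. By (O1), it maps $H'_y$ into $H'_x$. So $\bigoplus H'_x$ is invariant and contains $\zeta$. Hence it is $H$, which means that $\omega\in\Sigma$.
\end{proof}

\begin{theorem}
\label{the:main}
Assume that $F$ is separable, or that $\Cat$ is countable and satisfies \textup{(O1)}. Then $F$ has a colimit in $\Corr$ if and only if no non-zero Hilbert space cone annihilates $I_F$. In this case, $I_F=B_F$ is a colimit.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{pro:sufficient} and Theorem~\ref{the:general}, only necessity remains to be shown. Let $B$ be a hull and identify $W=B^{**}$, so that $\CP\subseteq\Mult(B)=M$. The elements of $B$ are continuous functions on $\Sigma$ by Lemma~\ref{lem:kspace}.

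Let $J\defeq\CP\cap B$, an ideal in $\CP$. Since $\CP$ acts on the module $B$ by a cone, $\vartheta_g(u_i)b\to p_xb$ in norm for all $b\in B$ and $g\colon x\to y$. For $b\in J$, this gives $p_xb\in R_g$. Hence $J\subseteq I_F$. It suffices to show that no non-zero Hilbert space cone annihilates $J$.

Otherwise, there is $\omega\in\Sigma$ with $\omega|_J=0$. The $\Cst$-algebra $C\defeq\CP+B$ satisfies $C/B\cong\CP/J$. So there is a state $\psi$ on $C$ with $\psi|_\CP=\omega$ and $\psi|_B=0$. Since $C\subseteq\Mult(B)$, it acts faithfully and nondegenerately in the universal representation of $B$. Therefore, $\psi$ is a weak$^*$ limit of convex combinations $\omega_i$ of vector states of this representation \cite[3.4.1]{Dixmier}. The $\omega_i$ are normal states on $W$. They converge to $\omega$ on $\CP$, that is, in $\Sigma$. Continuity gives
\[
\omega(b)=\lim\omega_i(b)=\psi(b)=0\qquad\text{for all }b\in B.
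\]
But a normal state on $B^{**}$ cannot vanish on $B$.
\end{proof}

\section{Ore categories and product systems}
\label{sec:Ore}

We call $\Cat$ an \emph{Ore category} if it satisfies (O1) and
\begin{enumerate}[label=\textup{(O\arabic*)},start=2]
\item if $g_1h=g_2h$, then $kg_1=kg_2$ for some arrow $k$.
\end{enumerate}
Equivalently, the category $x/\Cat$ of arrows out of $x$ is filtered for each $x$. Directed sets and commutative monoids are examples. Diagrams over Ore categories with one object are the essential product systems over right Ore monoids in \cite{AMOre}.

A family of ideals $K=(K_x)$ in the $A_x$ is \emph{saturated} if
\[
K_x=\{a\in A_x:a\E_g\subseteq\E_gK_y\}\qquad\text{for all }g\colon x\to y.
\]
The condition on $a$ means $\braket{\E_g}{a\E_g}\subseteq K_y$. So intersections of saturated families are saturated, and there is a smallest one, $N$. A saturated family $K$ gives a quotient diagram $F/K=(A_x/K_x,\E_g/\E_gK_y)$. It is \emph{faithful}, that is, all its left actions are injective. Its cones are the cones over $F$ that annihilate $K$. The kernels of the $A_x$ in a cone form a saturated family because $p_x\gamma\cong\E_g\otimes p_y\gamma$. Hence $F$ and $F/N$ have the same cones, and we lose nothing by assuming $F$ to be faithful.

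For faithful $F$, the maps $\Bound(\E_h)\to\Bound(\E_{gh})$, $T\mapsto T\otimes1$, are isometric. Moreover,
\begin{equation}
\label{eq:compact}
T\otimes1\in\Comp(\E_{gh})\quad\Longrightarrow\quad T\in\Comp(\E_h).
\end{equation}
Indeed, $\Comp(\E_h)$ acts nondegenerately on $\E_{gh}$, so $u_iT\otimes1\to T\otimes1$ in norm for an approximate unit $(u_i)$ in $\Comp(\E_h)$. Let
\[
P_x\defeq\{a\in A_x:a\text{ acts compactly on }\E_g\text{ for all arrows }g\text{ out of }x\}.
\]
For $\eta\in\E_h$, let $L_\eta\colon\E_g\to\E_{gh}$ be the adjointable operator $\xi\mapsto\eta\xi$. If $h\colon x\to y$, $a\in P_x$ and $\xi,\eta\in\E_h$, then $\braket{\xi}{a\eta}$ acts on $\E_g$ by the compact operator $L_\xi^*aL_\eta$. Thus $P_x\E_h\subseteq\E_hP_y$. So $P_x\E_h$ is a proper correspondence from $P_x$ to $P_y$, and these form a proper diagram $F_P$.

\begin{theorem}
\label{the:Ore}
Let $F$ be a faithful diagram over a countable Ore category. Then $F$ has a colimit if and only if $(A_x)$ is the only saturated family containing $(P_x)$. In this case, the Cuntz--Pimsner algebra of the proper diagram $F_P$ is a colimit of $F$. An arbitrary diagram $F$ has a colimit if and only if $F/N$ satisfies this criterion.
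\end{theorem}

\begin{proof}[Proof of sufficiency]
A cone on $\gamma$ restricts to a cone over $F_P$ on the modules $\delta_x\defeq P_x\gamma$. Restriction is natural in $D$. We show that it is an equivalence. Since $F_P$ is proper, the result then follows from \cite{AM}.

Let $J$ be the ideal in $\CP$ generated by the $P_x$. A cone that annihilates $J$ has a saturated kernel family containing $P$, so it is zero. Hence $J$ acts nondegenerately in all Hilbert space cones, and in all cones by Lemma~\ref{lem:local}. Let $\gamma'\subseteq\gamma$ be the closed span of $S_g(\E_g)\delta_y$ for all $g\colon x\to y$. It is invariant under the operators $S_h(\eta)$. It is also invariant under their adjoints: if $kg=lh$ has codomain $z$, then $\delta_y\subseteq[S_k(\E_k)\delta_z]$ gives
\[
S_h(\eta)^*S_g(\E_g)\delta_y\subseteq[S_h(\eta)^*S_{lh}(\E_{lh})\delta_z]\subseteq[S_l(\E_l)\delta_z].
\]
Thus $\gamma'\supseteq[J\gamma]=\gamma$.

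Now let $(\delta_x)$ be any cone over $F_P$, and extend the actions from $P_x$ to $A_x$. Put
\[
\gamma_x\defeq\varinjlim_{g\colon x\to y}\E_g\otimes_{A_y}\delta_y.
\]
This inductive limit is taken over the filtered category $x/\Cat$, along the isometries $\E_g\otimes\delta_y\cong\E_g\otimes P_y\E_k\otimes\delta_z\subseteq\E_{kg}\otimes\delta_z$. For $h\colon x\to y$, the functor $y/\Cat\to x/\Cat$, $k\mapsto kh$, is cofinal by (O1) and (O2). So multiplication gives unitaries $\E_h\otimes\gamma_y\cong\gamma_x$, and these form a cone over $F$. Its restriction is $(\delta_x)$ because $P_x\E_g\otimes\delta_y\cong\delta_x$. If $(\delta_x)$ is the restriction of a cone on $\gamma$, then the maps $S_g$ identify $\bigoplus\gamma_x$ with $\gamma'=\gamma$. Both constructions are functorial for unitaries, so they are inverse equivalences.
\end{proof}

Necessity requires a supply of cones. Fix an object $x$. We choose arrows $h_n\colon x_n\to x_{n+1}$ with $x_0=x$ whose composites $h_{m,n}\colon x_n\to x_m$ have the following property:
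\begin{equation}
\label{eq:cofinal}
\text{for each }a\colon x_n\to w\text{ there are }m\ge n\text{ and }c\colon w\to x_m\text{ with }ca=h_{m,n}.
\end{equation}
To do so, treat one pair $(n,a)$ with $n\le m$ in step $m$, using (O1) to find $h_m$ and $c$ with $ca=h_mh_{m,n}$. Since $\Cat$ is countable, we may arrange that each pair is treated eventually.

Let $g_n\defeq h_{n,0}$ and $X_n\defeq\E_{g_n}$. Let $\Core$ be the inductive limit of the embeddings $\Bound(X_n)\subseteq\Bound(X_{n+1})$. Call a Hilbert space representation of $\Core$ \emph{strict} if it is nondegenerate on each $\Comp(X_n)$.

\begin{lemma}
\label{lem:norming}
If $T\in\Bound(X_n)$, then $\norm T$ is the supremum of $\norm{\varrho(T)}$ over all strict representations $\varrho$.
\end{lemma}

\begin{proof}
We may assume $T\ge0$ and $\norm T=1$. Let $0<\varepsilon<1$ and $t\defeq(T-1+\varepsilon)_+$. By functional calculus, any non-zero $\Cst$-algebra has positive elements $k,k'$ of norm $1$ with $kk'=k'$. Choose such a pair $k_n,k_n'$ in $[t\Comp(X_n)t]$. Recursively, choose such a pair $k_{m+1},k'_{m+1}$ in $[k'_m\Comp(X_{m+1})k'_m]$, which is non-zero by faithfulness. Then $k_mk_{m+1}=k_{m+1}$, so the $k_m$ decrease. By compactness, some state $\omega$ of $\Core$ satisfies $\omega(k_m)=1$ for all $m\ge n$. Since $(1-\varepsilon)k_n\le T$, we get $\omega(T)\ge1-\varepsilon$.

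In the GNS representation on $H$, the subspaces $[\Comp(X_m)H]$ decrease and contain the cyclic vector. The $m$th one is invariant under $\Bound(X_l)$ for $l\le m$. So their intersection is invariant under $\Core$ and equals $H$.
\end{proof}

\begin{lemma}
\label{lem:induce}
To each strict representation $\varrho$ on $H$ one can associate a cone $\pi_\varrho$ on a Hilbert space containing $H$, with the following properties.
\begin{enumerate}
\item On $H$, the projection $p_x$ is the identity, and $\vartheta_{g_m}(u)$ acts as $\varrho(u)$ for all $u\in\Comp(X_m)$.
\item For each $^*$-polynomial $c$ in the generators of $\CP$, there are $n$ and $c_0\in\Bound(X_n)$ such that $\pi_\varrho(c)$ compresses to $\varrho(c_0)$ on $H$ for all strict $\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_n\defeq X_n^*\otimes_{\Comp(X_n)}H$. This is a nondegenerate representation of the ideal $[\braket{X_n}{X_n}]$ and hence of $A_{x_n}$. We have $X_n\otimes H_n\cong H$, with $T\otimes1$ corresponding to $\varrho(T)$ for $T\in\Bound(X_n)$. The unitary $X_n\otimes H_n\cong H\cong X_n\otimes\E_{h_n}\otimes H_{n+1}$ is $\Comp(X_n)$-linear. By Rieffel's imprimitivity theorem, it is $1\otimes v_n$ for an $A_{x_n}$-linear isometry $v_n\colon H_n\to\E_{h_n}\otimes H_{n+1}$.

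For an object $y$, let $\Theta(y)$ be the inductive limit of the sets $\Cat(y,x_n)$ under composition with the $h_n$. For $l\colon y\to y'$, the map $\Theta(y')\to\Theta(y)$, $t\mapsto tl$, is bijective. It is surjective by (O1) and \eqref{eq:cofinal}, and injective by (O2) and \eqref{eq:cofinal}. If $t\in\Theta(y)$ is represented by $k\colon y\to x_n$, let
\[
H_t\defeq\varinjlim_{m\ge n}\E_{h_{m,n}k}\otimes H_m
\]
along the isometries $1\otimes v_m$. This does not depend on $k$, since two representatives agree from some stage on. Multiplication gives unitaries $\E_l\otimes H_t\cong H_{tl}$. As $t\mapsto tl$ is bijective, they define a cone $\pi_\varrho$ on $\bigoplus_y\bigoplus_{t\in\Theta(y)}H_t$. For the class $t_0$ of $1_x$, we get $H_{t_0}=X_n\otimes H_n=H$ for all $n$. This gives (1).

It suffices to prove (2) for a monomial $c$. The generator $S_l(\xi)$ maps $H_t$ to $H_{tl}$, and its adjoint maps $H_{tl}$ to $H_t$. So either $c$ vanishes on $H_{t_0}$ because some domains and codomains do not match, or its factors move $H_{t_0}$ through summands indexed by $t_0,t_1,\dots,t_r$. These indices do not depend on $\varrho$. In the first case, or if $t_r\ne t_0$, take $c_0=0$. Otherwise, for large $n$, the $t_i$ have representatives $k_i$ with codomain $x_n$ such that $k_0=k_r=g_n$ and such that the relevant equations $k_{i+1}=k_il$ or $k_i=k_{i+1}l$ hold in $\Cat$. The factors of $c$ then act between the subspaces $\E_{k_i}\otimes H_n$ by operators $L_\xi\otimes1$ or $L_\xi^*\otimes1$. Let $c_0$ be the product of these operators $L_\xi$ and $L_\xi^*$.
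\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{the:Ore}]
Let $K\supseteq P$ be saturated with $K_x\ne A_x$. Lemma~\ref{lem:norming} for the faithful diagram $F/K$ gives a strict representation of $\varinjlim\Bound(X_n/X_nK_{x_n})$ on a Hilbert space $H\ne0$. It pulls back to a strict representation $\varrho_0$ of $\Core$. We claim that $\pi_{\varrho_0}(I_F)H=0$. Then $H$ generates a non-zero cone that annihilates $I_F$, and $F$ has no colimit by Theorem~\ref{the:main}.

Let $b\in I_F$ and $\varepsilon>0$. Choose a $^*$-polynomial $c$ with $\norm{b-c}<\varepsilon$, and $c_0\in\Bound(X_n)$ as in Lemma~\ref{lem:induce}. Let $m\ge n$. Since $p_xb\in R_{g_m}$, there is a positive contraction $u\in\Comp(X_m)$ with $\norm{(p_x-\vartheta_{g_m}(u))b}<\varepsilon$. Hence $\norm{(p_x-\vartheta_{g_m}(u))c}<2\varepsilon$. Compressing gives $\norm{\varrho((1-u)c_0)}<2\varepsilon$ for all strict $\varrho$. By Lemma~\ref{lem:norming}, $c_0\otimes1$ has distance at most $2\varepsilon$ from $\Comp(X_m)$.

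Let $\xi,\eta\in X_n$ have norm at most $1$. The element $a\defeq\braket{\xi}{c_0\eta}$ acts on $\E_{h_{m,n}}$ as $L_\xi^*(c_0\otimes1)L_\eta$. So its image under
\[
A_{x_n}\to\prod_{m\ge n}\Bound(\E_{h_{m,n}})/\Comp(\E_{h_{m,n}})
\]
has norm at most $2\varepsilon$. The kernel of this $^*$-homomorphism is $P_{x_n}$ by \eqref{eq:compact} and \eqref{eq:cofinal}. Thus $a$ has distance at most $2\varepsilon$ from $P_{x_n}\subseteq K_{x_n}$. So $c_0$ acts on $X_n/X_nK_{x_n}$ with norm at most $2\varepsilon$, and $\norm{\varrho_0(c_0)}\le2\varepsilon$. Hence the compression of $\pi_{\varrho_0}(b)$ to $H$ has norm at most $3\varepsilon$. Since $\varepsilon$ is arbitrary, it vanishes. Applying this to $b^*b$ proves the claim.
\end{proof}

For a single faithful correspondence $\E\colon A\to A$, that is, for $\Cat=(\N,+)$, the theorem reads as follows. Let $P$ be the ideal of elements that act compactly on all tensor powers of $\E$. A colimit exists if and only if $A$ is the only ideal $K\supseteq P$ with $K=\{a:a\E\subseteq\E K\}$. It is then the Cuntz--Pimsner algebra of $P\E\colon P\to P$.

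\begin{corollary}
An essential product system with non-zero fibres over a countable right Ore monoid, with simple coefficient algebra, has a colimit if and only if it is proper. In particular, the diagram $(\N,+)\to\Corr$ generated by $\ell^2(\N)\colon\C\to\C$ has no colimit.
\end{corollary}

\begin{proof}
The diagram is faithful, so the zero ideal is saturated. Either $P=A$ or $P=0$.
\end{proof}

\begin{example}
Let $A=\C\oplus\C$ and $\E=\ell^2(\N)\oplus\C$. Let $A$ act diagonally on the left and through its second summand on the right. This correspondence is faithful and not proper. Here $P=0\oplus\C$ and $\E P=\E$, so the criterion holds. The colimit is $\Cont(\T)$.
\end{example}

\section{Shapes for which all colimits exist}
\label{sec:shapes}

Preorder the arrows out of an object $x$ by letting $h\le g$ if $g=kh$ for some $k$. The identity $1_x$ is a least element. The next theorem has no countability assumption.

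\begin{theorem}
\label{the:shapes}
Let $\Cat$ be a small category. Every diagram $\Cat\to\Corr$ has a colimit if and only if, for each object $x$, the arrows out of $x$ have a greatest element.
\end{theorem}

\begin{proof}
Assume that greatest elements $g_x$ exist. If $h\le g$, then $R_g\subseteq R_h$. So $R_x\defeq R_{g_x}$ is contained in $R_h$ for all $h$ out of $x$. Let $h\colon x\to y$. Then $g_x=kh$ with $k\le g_y$, so $g_x\le g_yh$ and $R_x=R_{g_yh}=[S_h(\E_h)R_y]$. This also gives $S_h(\E_h)^*R_x\subseteq R_y$. Hence the closed span of the $R_x$ is a two-sided ideal, and it is contained in $I_F$. It acts nondegenerately in every cone. So a colimit exists by Proposition~\ref{pro:sufficient}.

Now assume that the arrows out of $x$ have no greatest element. Let $r$ be a monotone map from these arrows to a partially ordered set. Let $(D_i)$ be a diagram over this set, consisting of $\Cst$-algebras and nondegenerate $^*$-homomorphisms $D_i\to\Mult(D_{i'})$ for $i\le i'$. We choose these data below. For $h\colon y\to z$, put
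\[
A_y\defeq\bigoplus_{g\colon x\to y}D_{r(g)},\qquad
\E_h\defeq\bigoplus_{g\colon x\to y}D_{r(hg)}.
\]
The second sum is a direct sum of Hilbert $A_z$-modules, whose $g$th summand is the ideal in $A_z$ indexed by $hg$. The $g$th summand of $A_y$ acts on it through the given homomorphism. The obvious multiplication maps make this a diagram $F$.

A cone over $F$ amounts to nondegenerate representations of $D_{r(g)}$ on modules $\gamma_g$ and $D_{r(g)}$-linear unitaries $V_{h,g}\colon\gamma_g\to\gamma_{hg}$ with $V_{k,hg}V_{h,g}=V_{kh,g}$. If we identify $\gamma_g$ with $\gamma_{1_x}$ through $V_{g,1_x}$, then all these unitaries become identities. So cones are naturally equivalent to \emph{compatible families}. These are nondegenerate representations $\pi_g$ of $D_{r(g)}$ on a single module such that $\bar\pi_{g'}$ restricts to $\pi_g$ for $g\le g'$.

Suppose that $F$ has a colimit. The proof of Proposition~\ref{pro:hull} applies equally to compatible families. It gives a $\Cst$-algebra $B$ with a compatible family in $\Mult(B)$, such that any compatible family comes from a unique nondegenerate representation of $B$ on the same module. We derive a contradiction in two cases.

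\emph{Case 1: two arrows $g_1,g_2$ out of $x$ have no common upper bound.} Use the set $\{0,1,2\}$ with $0<1$ and $0<2$. Let $r(g)=i$ if $g\ge g_i$, and $r(g)=0$ if there is no such $i$. Let $D_0=\C$, $D_1=\Cont_0(\N)$ and $D_2=\C^2$. A compatible family is a sequence of orthogonal projections $e_0,e_1,\dots$ with strong sum $1$, together with a projection $f$.

Let $\chi$ be the character of $B$ with $e_0=f=1$, and choose $b\in B$ with $\chi(b)=1$. For $k,n\ge1$, define $\varrho_{k,n}$ on $\C^2$ by letting $e_0$ and $e_n$ be the first and second coordinate projections and $f$ the projection onto $(\cos\frac1k,\sin\frac1k)$. In $B$, both $e_nb$ and $e_nfb$ tend to $0$ for $n\to\infty$. The second rows of the matrices for $e_n$ and $e_nf$ are linearly independent and do not depend on $n$. So $\varrho_{k,n}(b)\to0$ for fixed $k$. Choose $n_k$ with $\norm{\varrho_{k,n_k}(b)}<1/2$.

Let $\Omega\defeq\{1,2,\dots,\infty\}$. The $\varrho_{k,n_k}$ and $\chi$ are the fibres of a compatible family on the Hilbert $\Cont(\Omega)$-module $\Cont(\Omega)\oplus\Cont_0(\Omega\setminus\{\infty\})$, because the matrices for $f$ converge to the first coordinate projection. For $\zeta=(1,0)$, the continuous function $\braket{\zeta}{b\zeta}$ has absolute value less than $1/2$ at each finite $k$, and value $1$ at $\infty$. This is impossible.

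\emph{Case 2: the arrows out of $x$ are directed.} Let $\{d_\alpha:\alpha<\lambda\}$ be a cofinal subset of least cardinality $\lambda$. This is infinite because there is no greatest element. The map $r(g)\defeq\min\{\alpha:g\le d_\alpha\}$ is monotone, and it is unbounded in $\lambda$ by minimality. Let $\omega_0$ be the first infinite ordinal. In the compact space $X\defeq[0,\lambda]\times[0,\omega_0]$, put
\[
U_\alpha\defeq X\setminus\bigl([0,\alpha]\times\{\omega_0\}\bigr),\qquad
Y\defeq\bigcap_{\alpha<\lambda}U_\alpha.
\]
Let $D_\alpha\defeq\Cont_0(U_\alpha)$, with the restriction maps. Each point $y\in Y$ gives a character $\chi_y$ of $B$. Choose $b\in B$ such that $\phi(y)\defeq\chi_y(b)$ is $1$ at $(\lambda,\omega_0)$. Each compact $\Omega\subseteq Y$ gives a compatible family on $\Cont(\Omega)$, so $\phi$ is continuous on $\Omega$. Given $\alpha<\lambda$, choose $g$ with $r(g)\ge\alpha$. We may factor $b=ab'$ with $a\in\Cont_0(U_{r(g)})$ and $b'\in B$. Hence $\phi(\alpha,n)\to0$ for $n\to\infty$.

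If $\lambda$ has countable cofinality, choose $\alpha_k\nearrow\lambda$ and $n_k\ge k$ with $|\phi(\alpha_k,n_k)|<1/2$. These points converge to $(\lambda,\omega_0)$, which contradicts continuity on compact sets. Otherwise, each continuous function $\phi(\cdot,n)$ on $[0,\lambda]$ is constant from some $\alpha_n<\lambda$ on, and $\alpha\defeq\sup\alpha_n<\lambda$. Then $\phi(\lambda,n)=\phi(\alpha,n)\to0$. This contradicts continuity on $\{\lambda\}\times[0,\omega_0]$.
\end{proof}

The condition fails for the shapes of coequalisers and pushouts and for directed sets without a greatest element. A cancellative monoid satisfies it only if it is a group. Indeed, a greatest element $g$ has the form $kg^2$, so $kg=1$, and then every element is left invertible.

Case~1 also shows that Theorem~\ref{the:Ore} fails for general countable shapes. The pushout diagram $\Cont_0(\N)\leftarrow\C\to\C^2$ is faithful and satisfies the criterion of that theorem, but it has no colimit.

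\section{An uncountable inductive limit}
\label{sec:Bohr}

Without countability, a colimit may exist although $I_F$ vanishes. Let $X$ be the Bohr compactification of $\R$. Thus $\Cont(X)$ is generated by the functions $u_t(s)=\mathrm e^{\mathrm ist}$ for $t\in\R$. Both $\R$ and $X\setminus\R$ are dense in $X$, the latter because it contains a coset of $\R$. Let $\mathcal U$ be the set of open subsets of $X$ that contain $\R$, directed by reverse inclusion. The restriction maps $\Cont_0(U)\to\Mult(\Cont_0(V))$ for $V\subseteq U$ form a faithful diagram $F$ over $\mathcal U$.

\begin{proposition}
\label{pro:Bohr}
This diagram has the colimit $\Cont_0(\R)$. However, $I_F=0$ and $P_U=0$ for all $U$.
\end{proposition}

\begin{proof}
Since $X$ is the least element of $\mathcal U$, cones are equivalent to unital representations $\pi$ of $\Cont(X)$ that are nondegenerate on $\Cont_0(U)$ for all $U\in\mathcal U$. A nondegenerate representation of $\Cont_0(\R)\cong\Cst(\R)$ gives such a $\pi$, and it is determined by the unitaries $\pi(u_t)$.

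Conversely, let $\pi$ be such a representation on a Hilbert $D$-module $\gamma$, and let $H$ be a Hilbert space representation of $D$. The scalar spectral measures of $\pi\otimes1$ on $\gamma\otimes_DH$ vanish on all compact subsets of $X\setminus\R$. Since $\R$ is $\sigma$-compact, it is a Borel set in $X$. By inner regularity, these measures are concentrated on $\R$. So $t\mapsto\pi(u_t)\otimes1$ is weakly continuous.

A bounded linear functional on $\gamma$ extends to the linking algebra, where it is a matrix coefficient of a representation. Hence it has the form $\zeta\mapsto\braket{v}{\zeta\otimes h}$ for some such $H$, with $h\in H$ and $v\in\gamma\otimes_DH$. Thus $\pi(u_t)$ is a weakly continuous one-parameter group on the Banach space $\gamma$. Such a group is strongly continuous \cite[Theorem I.5.8]{EN}. So it integrates to a nondegenerate representation of $\Cst(\R)$, whose extension restricts to $\pi$. This shows that $\Cont_0(\R)$ is a colimit.

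The description of cones and the density of $\R$ identify $\CP$ with the $\Cst$-subalgebra of $\Cont(X)\otimes\Comp(\ell^2\mathcal U)$ generated by the elements $f\otimes e_{U,V}$ for $V\subseteq U$ and $f\in\Cont_0(V)$, where the $e_{U,V}$ are matrix units. If $b\in I_F$, then the entries in row $U$ of $b$ lie in $\Cont_0(V)$ for all $V\subseteq U$ in $\mathcal U$. So they vanish on the dense set $X\setminus\R$. Hence $b=0$. Similarly, $P_U=\bigcap_{V\subseteq U}\Cont_0(V)=0$.
\end{proof}

\begin{example}
The criterion of Theorem~\ref{the:main} also fails for a finite shape if the algebras are not separable. Consider the pushout diagram $A_1\leftarrow A_0\to A_2$ with
\[
A_1=\Cont(X),\qquad A_0=\bigoplus_{U\in\mathcal U}\Cont(X),\qquad A_2=\bigoplus_{U\in\mathcal U}\Cont_0(U).
\]
The two correspondences are $\ell^2(\mathcal U)\otimes\Cont(X)$ and $A_2$, with $A_0$ acting diagonally. A cone is a unital representation of $\Cont(X)$ together with, for each $U$, two isomorphic copies of it, one of which is nondegenerate on $\Cont_0(U)$. So the cones are equivalent to those in Proposition~\ref{pro:Bohr}, and $\Cont_0(\R)$ is a colimit.

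Again, $\CP$ consists of matrices over $\Cont(X)$. It contains the matrix units that link the row for $A_1$ to the row for each summand $U$ of $A_0$. For $b\in I_F$, the entries in the latter row lie in $\Cont_0(U)$. Since $I_F$ is an ideal, the entries in the row for $A_1$ lie in every $\Cont_0(U)$ and so vanish. Thus $p_1I_F=0$, and $I_F$ acts degenerately in every non-zero cone. In both examples, the colimit is detected only by the larger algebra $B_F$ of Theorem~\ref{the:general}.
\end{example}

\end{document}
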